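\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand*\Z{\mathbb{Z}}
\newcommand*\Q{\mathbb{Q}}
\newcommand*\R{\mathbb{R}}
\newcommand*\TT{\mathbb{T}}
\newcommand*\PP{\mathcal{P}}
\newcommand*\UU{\mathcal{U}}
\newcommand*\XX{\mathcal{X}}
\newcommand*\GG{\mathcal{G}}
\newcommand*\LL{\mathcal{L}}
\newcommand*\eqdef{\coloneqq}
\DeclareMathOperator\dist{dist}
\def\theenumi{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{Theorem}{Theorem}
\renewcommand\theTheorem{\Alph{Theorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title[Discretized rotations and Salem bases]{Periodic orbits of discretized rotations and beta-expansions in quartic Salem bases}
\author{Claude}
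\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The integer sequences with $0\le s_n+\lambda s_{n+1}+s_{n+2}<1$, where $|\lambda|<2$, are conjectured to be periodic.
For all $\lambda$ outside a countable set, in particular for all transcendental and all rational $\lambda$, we prove that almost all orbits of this system are periodic, and that $s_0=s_1=k$ gives a periodic sequence for a set of integers $k$ of density one.
We deduce a statistical form of Schmidt's conjecture on periodic $\beta$-expansions for Salem numbers of degree four.
\end{abstract}

\maketitle

\section{Introduction and main results}

For a base $\beta>1$, the $\beta$-expansion \cite{Ren} of $x\in[0,1)$ has the digits $\lfloor\beta T^nx\rfloor$, $n\ge0$, where $Tx\eqdef\{\beta x\}$ is the fractional part of $\beta x$.
When $\beta$ is a Pisot number, all elements of $\Q(\beta)\cap[0,1)$ have eventually periodic expansions \cite{Ber,Sch}.
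Much finer information is available in this case.
The purely periodic expansions are described by a compact fractal domain \cite{IR,BS}, and Hejda and Steiner \cite{HS} used this domain to compute, for quadratic bases, the point up to which all rationals with denominator prime to the norm are purely periodic.

All these results depend on the contraction of the Galois conjugates of an orbit.
Schmidt \cite{Sch} showed that the only other bases in which all rationals can be eventually periodic are the Salem numbers, which have conjugates on the unit circle.
He conjectured that every element of $\Q(\beta)\cap[0,1)$ is eventually periodic in these bases too.
This has not been decided for any Salem number.
For the expansion of $1$, it was proved by Boyd \cite{Boy} in degree four, and by Akiyama and Hichri \cite{AH} for a positive proportion of the powers of any Salem number.

In degree four, the conjugate on the unit circle turns the problem into one about a plane rotation with rounding, see \cite{KT} and Section~\ref{sect:salem}.

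\begin{definition}
Let $\lambda\in(-2,2)$ and $\kappa\in[-1,1]$.
The \emph{discretized rotation} is the bijection
\[
 F\colon\Z^2\to\Z^2,\quad (s,t)\mapsto\bigl(t,\,-s-\lfloor\lambda t+\kappa\rfloor\bigr).
\]
We put $\|(s,t)\|\eqdef\sqrt{s^2+\lambda st+t^2}$ and $D(R)\eqdef\{v\in\Z^2:\|v\|\le R\}$.
Among the orbits $\{F^nv:n\in\Z\}$ that meet $D(R)$, let $\PP(R)$ be the number of periodic ones and $\UU(R)$ the number of the others, which are unbounded.
\end{definition}

The orbits correspond to the integer sequences with $0\le s_n+\lambda s_{n+1}+s_{n+2}+\kappa<1$.
For $\kappa=0$, it is conjectured that all of them are periodic.
The problem goes back to Vivaldi's work on round-off errors \cite{Viv}, and it was stated in this form by Akiyama, Brunotte, Peth\H{o} and Steiner \cite{ABPS1}.
Apart from the trivial values $0,\pm1$, the conjecture is known for the eight numbers $\frac{\pm1\pm\sqrt5}2$, $\pm\sqrt2$, $\pm\sqrt3$, where the dynamics is self-similar \cite{LHV,KLV,ABPS2}.
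The strongest result for general $\lambda$ that we know of is due to Akiyama and Peth\H{o}:

\begin{Theorem}[\cite{AP}]\label{thm:A}
For $\kappa=0$ and every $\lambda\in(-2,2)$, the map $F$ has infinitely many periodic orbits.
\end{Theorem}

Their proof compares the points of $D(R)$ on the symmetry axes of $F$ with the points through which an orbit can leave $D(R)$.
Both numbers have order $R$, so the comparison leaves room for a positive proportion of unbounded orbits.
Our main result says that this proportion is zero.

\begin{theorem}\label{thm:main}
Let $\lambda\in(-2,2)$ be transcendental, or algebraic with no other conjugate in $(-2,2)$, and let $\kappa\in[-1,1]$.
\begin{enumerate}
\item
We have $\UU(R)=o(R)$ and $\PP(R)\ge(1+o(1))R/\sqrt{2+\lambda}$.
In particular,
\[
 \lim_{R\to\infty}\frac{\PP(R)}{\PP(R)+\UU(R)}=1.
\]
\item
There is a set $K\subseteq\Z$ of density one such that the orbit of $(k,k)$ is periodic for all $k\in K$.
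Moreover, $\|F^n(k,k)\|/\|(k,k)\|\to1$ uniformly in $n\in\Z$ as $|k|\to\infty$ in $K$.
\end{enumerate}
\end{theorem}

The next theorem gives rates, and it restricts the behaviour at the remaining parameters.

\begin{theorem}\label{thm:rate}
Let $\kappa\in[-1,1]$.
\begin{enumerate}
\item If $\lambda$ is rational, then $\UU(R)=O\bigl(R/\sqrt{\log R}\bigr)$.
\item For almost every $\lambda$, we have $\UU(R)=O\bigl(R\,(\log\log R/\log R)^{1/4}\bigr)$.
\item For each $\varepsilon>0$, the set of $\lambda$ with $\limsup_{R\to\infty}\frac{\UU(R)}{\PP(R)+\UU(R)}>\varepsilon$ has no accumulation point in $(-2,2)$.
\end{enumerate}
\end{theorem}

The estimates are uniform enough in $\lambda$ to be carried back to $\beta$-expansions.
We say that $x,y\in[0,1)$ belong to the same \emph{tail class} if $T^mx=T^ny$ for some $m,n\ge0$.
A class is \emph{periodic} if its elements have eventually periodic expansions.
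Let $\XX_\beta(R)$ be the set of $x\in\Z[\beta]\cap[0,1)$ whose conjugates all have modulus at most $\beta R$.

\begin{theorem}\label{thm:salem}
Let $\varepsilon>0$, and let $R=R(B)$ satisfy $R\to\infty$ and $R/B\to0$ as $B\to\infty$.
Then the proportion of quartic Salem numbers $\beta\le B$ with the following two properties tends to $1$.
\begin{enumerate}
\item Of the tail classes that meet $\XX_\beta(R)$, at least $R/5$ are periodic and at most $\varepsilon R$ are not.
\item The number $(1-\beta^{-1})\{k(\beta+\beta^{-1})\}$ has a purely periodic $\beta$-expansion for all but at most $\varepsilon R$ of the integers $k\in[1,R]$.
\end{enumerate}
\end{theorem}

These theorems count orbits rather than points, and both conjectures remain open in their full form.
The use of symmetry is taken from \cite{AP}.
The new step is to average the radius along orbits.
Because the rounding errors cancel, the averaged radius has total variation $o(R^2)$ on $D(3R)$.
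Each orbit that escapes from $D(R)$ uses up an amount of order $R$ of this variation, however long it takes to escape.
In this way, statistics over a bounded number of steps control most orbits for all time.

Section~\ref{sect:prelim} collects basic facts on the rounding errors.
Section~\ref{sect:count} reduces Theorem~\ref{thm:main} to their cancellation, which is established in Section~\ref{sect:cancel} together with Theorem~\ref{thm:rate}.
Salem bases are treated in Section~\ref{sect:salem}, and Section~\ref{sect:general} discusses what is left open.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}
The letter $C$ stands for positive constants that depend only on a compact interval $\Lambda\subset(-2,2)$ containing $\lambda$.
For $R\ge1$, we have $D(R)\subseteq[-CR,CR]^2$ and $R^2/C\le\#D(R)\le CR^2$.
We write $\TT\eqdef\R/\Z$.
A Laurent polynomial $k=\sum_jk_jX^j$ acts on sequences by $(k\rho)_n\eqdef\sum_jk_j\rho_{n+j}$.
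We put
\[
 G\eqdef X^2+\lambda X+1=(X-\alpha)(X-\bar\alpha),
\]
so that $|\alpha|=1$ and $|1-\alpha|^2=2+\lambda$.

\subsection{Rounding errors}
For $v\in\Z^2$, write $F^nv=(s_n,s_{n+1})$.
The \emph{rounding errors} of $v$ are
\[
 e_n(v)\eqdef(Gs)_n+\kappa=\{\lambda s_{n+1}+\kappa\},\qquad n\in\Z.
\]
The complex coordinate $Z(s,t)\eqdef t-\bar\alpha s$ satisfies $|Z(v)|=\|v\|$, and for every sequence $s$ we have
\begin{equation}\label{eq:Z}
 Z(s_{n+1},s_{n+2})=\alpha Z(s_n,s_{n+1})+(Gs)_n.
\end{equation}
By iteration,
\begin{equation}\label{eq:W}
 \bigl|\,\|F^Nv\|-\|v\|\,\bigr|\le|W_N(v)|\le2N,
 \quad\text{where}\quad
 W_N(v)\eqdef\sum_{n=0}^{N-1}\alpha^{-n}\bigl(e_n(v)-\kappa\bigr).
\end{equation}
The cancellation in these sums is measured by
\[
 \sigma_N(R)\eqdef\frac1{\#D(R)}\sum_{v\in D(R)}\frac{|W_N(v)|}N.
\]

The errors extend to functions on a torus.
Let $\xi\in\TT^\Z$ with $\xi_0=\xi_1=0$.
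Working recursively in both directions, we find a unique real sequence $\eta\equiv\xi\pmod1$ such that $\eta_0=\eta_1=0$ and
\[
 E_n(\xi)\eqdef(G\eta)_n+\kappa\in[0,1)\quad\text{for all }n\in\Z.
\]
The value $E_n(\xi)$ depends only on $\xi_2,\dots,\xi_{n+2}$ if $n\ge0$, and only on $\xi_n,\dots,\xi_{-1}$ if $n<0$.
Let $\ell(v)$ be the real sequence with $G\ell=0$ and $(\ell_0,\ell_1)=v$, and put $\varphi(v)\eqdef-\ell(v)\bmod1$.
Then $\varphi\colon\Z^2\to\TT^\Z$ is a homomorphism, and the choice $\eta=s-\ell(v)$ shows that
\begin{equation}\label{eq:phi}
 e_n(v)=E_n(\varphi(v)).
\end{equation}

\begin{lemma}\label{lem:perturb}
Let $\rho$ be a real sequence with $\rho_0=\rho_1=0$.
If $E_n(\xi)+(G\rho)_n\in[0,1)$ for $0\le n<N$, then $E_n(\xi+\rho)=E_n(\xi)+(G\rho)_n$ for these $n$.
The same holds for the range $-N\le n<0$.
\end{lemma}

\begin{proof}
In the given range, $\eta+\rho$ satisfies the conditions that determine the lift of $\xi+\rho$.
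\end{proof}

\subsection{Symmetry}
The following consequence of reversibility is well known, cf.~\cite{AP}.

\begin{lemma}\label{lem:sym}
Each orbit contains at most two points of the form $(k,k)$.
Consequently,
\begin{equation}\label{eq:lower}
 \PP(R)+\UU(R)\ge\frac R{\sqrt{2+\lambda}}-\frac12\ge\frac{R-1}2.
\end{equation}
\end{lemma}

\begin{proof}
The reflection $I(s,t)\eqdef(t,s)$ satisfies $IFI=F^{-1}$.
If $I$ fixes both $v$ and $F^mv$, then $F^{-m}v=IF^mIv=F^mv$.
So either $m=0$, or $v$ is periodic and its period divides $2m$.
This leaves at most two possibilities for $F^mv$.
Finally, $D(R)$ contains $2\lfloor R/\sqrt{2+\lambda}\rfloor+1$ points $(k,k)$.
\end{proof}

\section{Rounding errors and unbounded orbits}\label{sect:count}

Here we reduce Theorem~\ref{thm:main} to a statement about finitely many steps of $F$.

\begin{proposition}\label{prop:crit}
Both conclusions of Theorem~\ref{thm:main} hold for every pair $(\lambda,\kappa)$ such that
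\begin{equation}\label{eq:crit}
 \inf_{N\ge1}\,\limsup_{R\to\infty}\sigma_N(R)=0.
\end{equation}
\end{proposition}

A \emph{segment} is a list of distinct points $v,Fv,\dots,F^mv$, and its \emph{gain} is $\bigl|\,\|F^mv\|-\|v\|\,\bigr|$.
The next lemma puts no restriction on the lengths of the segments.

\begin{lemma}\label{lem:budget}
Let $N\ge1$ and $L\ge4N$.
A family of pairwise disjoint segments in $D(R)$, each of gain at least $L$, has at most $CR^2\sigma_N(R)/L$ members.
\end{lemma}

\begin{proof}
Consider the averaged radius
\[
 h(v)\eqdef\frac1N\sum_{n=0}^{N-1}\|F^nv\|.
\]
By \eqref{eq:W}, we have $\bigl|h(v)-\|v\|\bigr|\le N$ and
\[
 |h(Fv)-h(v)|=\frac{\bigl|\,\|F^Nv\|-\|v\|\,\bigr|}N\le\frac{|W_N(v)|}N.
\]
The values of $h$ at the two ends of a segment of the family differ by at least $L-2N\ge L/2$.
Hence the sum of $|W_N(v)|/N$ over the points of that segment is at least $L/2$.
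The segments are disjoint, and the sum over all of $D(R)$ is $\#D(R)\,\sigma_N(R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Let $0<\delta\le1$ and $\delta R\ge4N$.
Call an orbit \emph{$(R,\delta)$-unstable} if it contains points $v\in D(R)$ and $w$ with $\bigl|\,\|w\|-\|v\|\,\bigr|\ge\delta R$.
Follow such an orbit from $v$, forwards or backwards, up to the first such $w$.
This gives a segment of gain at least $\delta R$.
It lies in $D(3R)$, because one step changes the norm by at most $2$.
Different orbits give disjoint segments, so by Lemma~\ref{lem:budget} there are at most $CR\,\sigma_N(3R)/\delta$ unstable orbits.
Taking $\delta=1$, we obtain for all $\lambda$ and $\kappa$ that
\begin{equation}\label{eq:U}
 \UU(R)\le CR\,\sigma_N(3R)\quad\text{whenever }R\ge4N.
\end{equation}

Assume \eqref{eq:crit}.
Then the number of $(R,\delta)$-unstable orbits is $o(R)$ for each fixed $\delta$.
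Together with \eqref{eq:lower}, this gives (i).

For $k\ne0$, put $\omega(k)\eqdef\sup_n\bigl|\,\|F^n(k,k)\|/\|(k,k)\|-1\bigr|$, and let $K_j\eqdef\{k:\omega(k)>1/j\}$.
If $k\in K_j$ and $R/2\le\|(k,k)\|\le R$, then the orbit of $(k,k)$ is $(R,\frac1{2j})$-unstable.
By Lemma~\ref{lem:sym}, there are $o(R)$ such $k$.
Thus $K_j$ has density zero.
Choose $1\le n_1<n_2<\dotsb$ with $\#(K_j\cap[-n,n])\le n/j$ for $n\ge n_j$, and let
\[
 K\eqdef\bigcup_{j\ge1}\{k\notin K_j: n_j\le|k|<n_{j+1}\}.
\]
Since the sets $K_j$ increase, $K$ has density one.
On $K$, the function $\omega$ is finite and tends to $0$.
A bounded orbit of a bijection of $\Z^2$ is periodic, and (ii) follows.
\end{proof}

\section{Cancellation of the rounding errors}\label{sect:cancel}

We verify \eqref{eq:crit} in three cases.
In the first two, the errors are asymptotically independent.
This phenomenon is known from the work of Vladimirov \cite{Vla} on non-resonant matrices, and from \cite{BV,VV} for rational parameters.
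We prove the quantitative forms that we need.

Define $u_0\eqdef0$, $u_1\eqdef1$ and $u_{n+2}\eqdef-Xu_{n+1}-u_n$, so that $\ell_n(0,1)=u_n(\lambda)$.
For $n\ge1$, the integer polynomial $u_n$ has degree $n-1$ and leading coefficient $\pm1$, and $|u_n|\le n$ on $[-2,2]$.
For $N\ge2$, put
\[
 \Delta_N(\lambda)\eqdef\min_k\,\dist\Bigl(\sum_{n=2}^{N+1}k_nu_n(\lambda),\,\Z\Bigr),
\]
where $k$ runs through the non-zero integer vectors with all $|k_n|<N^4$.
The finitely many polynomials occurring here are non-constant.
Therefore $\Delta_N$ is continuous and has finitely many zeros in $[-2,2]$, all of them algebraic.

\begin{proposition}\label{prop:generic}
If $N\ge2$ and $R\,\Delta_N(\lambda)\ge(2N^4)^N$, then $\sigma_N(R)\le C/\sqrt N$.
\end{proposition}

\begin{proof}
Choose an integer $M$ with $R\le M\le CR$ and $D(R)\subseteq[-M,M]^2$.
Let $v$ be a uniformly random lattice point of this square.
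It suffices to show that $|W_N(v)|$ has mean at most $C\sqrt N$.

Put $\theta\eqdef(\varphi(v)_2,\dots,\varphi(v)_{N+1})$, and regard $E_0,\dots,E_{N-1}$ as functions on $\TT^N$.
Let $k$ be as in the definition of $\Delta_N$.
Summing a geometric series in the second coordinate of $v$, we see that the $k$-th Fourier coefficient of the law of $\theta$ has modulus at most $1/(R\Delta_N(\lambda))$.
Let $t\in[-\frac12,\frac12]^N$ be independent of $v$, with independent coordinates whose density is the Fej\'er kernel
\[
 \frac{\sin^2(\pi N^4y)}{N^4\sin^2(\pi y)}\le\frac1{4N^4y^2}.
\]
This kernel has only frequencies of modulus less than $N^4$.
Hence $\theta+t$ has a density on $\TT^N$ bounded by $1+(2N^4)^N/(R\Delta_N(\lambda))\le2$.

Modulo $1$, the value $E_n(\xi)$ is the sum of $\xi_{n+2}$ and a function of the preceding coordinates.
Under Haar measure, $E_0,\dots,E_{N-1}$ are therefore independent and uniform on $[0,1)$.
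It follows that
\[
 \mathbb E\,\Bigl|\sum_{n=0}^{N-1}\alpha^{-n}\bigl(E_n(\theta+t)-\kappa\bigr)\Bigr|
 \le2\Bigl(\sqrt{N/12}+\frac3{|1-\alpha|}\Bigr)\le C\sqrt N.
\]
The probability that some coordinate of $t$ exceeds $N^{-2}$ in modulus is at most $1/(2N)$.
The probability that some $E_n(\theta+t)$ lies within $4N^{-2}$ of $0$ or $1$ is at most $16/N$.
Outside these two events, Lemma~\ref{lem:perturb} and \eqref{eq:phi} give $|e_n(v)-E_n(\theta+t)|\le4N^{-2}$ for $0\le n<N$.
Since $|W_N|\le2N$, the two events contribute at most $33$ to the mean of $|W_N(v)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case $\lambda$ transcendental]
We have $\Delta_N(\lambda)>0$ for all $N$, so Proposition~\ref{prop:generic} gives \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}, parts \textup{(ii)} and \textup{(iii)}]
If $\Delta_N(\lambda)<N^{-5N^2}$, then $|p(\lambda)|<N^{-5N^2}$ for one of $O(N^6(2N^4)^N)$ non-constant integer polynomials $p$ of degree at most $N$.
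So $\lambda$ lies within $N^{-5N}$ of a root of one of them.
The set of these $\lambda$ has measure $O(N^7(2/N)^N)$.
By the Borel--Cantelli lemma, almost every $\lambda$ satisfies $\Delta_N(\lambda)\ge N^{-5N^2}$ for all large $N$.
For such $\lambda$ and large $R$, we may apply Proposition~\ref{prop:generic} with $N=\lfloor\frac12\sqrt{\log R/\log\log R}\rfloor$, because then $R\ge N^{6N^2}$.
Now \eqref{eq:U} gives (ii).

If $\lambda\in\Lambda$ and $\Delta_N(\lambda)>0$, then \eqref{eq:lower}, \eqref{eq:U} and Proposition~\ref{prop:generic} bound the upper limit in (iii) by $C/\sqrt N$.
For a suitable $N$, it can thus exceed $\varepsilon$ in $\Lambda$ only at the finitely many zeros of $\Delta_N$.
\end{proof}

\begin{proposition}\label{prop:rational}
Let $\lambda=p/q$ in lowest terms, with $q\ge1$.
If $q^N\le R$, then $\sigma_N(R)\le C/\sqrt N$.
\end{proposition}

\begin{proof}
The error $e_n$ is a function of $s_{n+1}\bmod q$.
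Consider two orbits $s,s'$ with $s_0'=s_0$ and $s_1'=s_1+q^mj$.
The number $q^mu_n(\lambda)$ is a multiple of $q$ for $n\le m$, and it is an integer congruent to $\pm p^m$ modulo $q$ for $n=m+1$.
By induction, the two orbits have the same errors $e_0,\dots,e_{m-1}$, and $s_n'-s_n=jq^mu_n(\lambda)$ for $0\le n\le m+1$.
Hence, for fixed $s_0$, the residue of $s_1$ modulo $q^N$ and the residues of $s_1,\dots,s_N$ modulo $q$ determine each other.

When $s_1$ runs through $q^N$ consecutive integers, the errors $e_0,\dots,e_{N-1}$ are therefore independent and identically distributed in $[0,1)$.
The mean of $|W_N|$ over such a block is at most $\sqrt N+4/|1-\alpha|$.
Since $q^N\le R$, we can cover $D(R)$ by blocks with at most $CR^2$ points in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case $\lambda$ rational, and of Theorem~\ref{thm:rate}\,\textup{(i)}]
Proposition~\ref{prop:rational} gives \eqref{eq:crit}.
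For the rate, take $N=\lfloor\log R/\log(2q)\rfloor$ in \eqref{eq:U}.
\end{proof}

For an algebraic irrational $\lambda$, the errors are not independent.
We use a version of Hopf's argument instead: a drift could be read both from the future and from the past of an orbit, and this would force it to take some non-zero value with positive probability.

\begin{proof}[Proof of Theorem~\ref{thm:main}, case $\lambda$ algebraic and irrational]
Let $P\in\Z[X]$ be the primitive minimal polynomial of $\alpha$.
Its degree is $d=2[\Q(\lambda):\Q]\ge4$.
Write $P=GQ$ with $Q\in\R[X]$.
For each root $\alpha'$ of $P$, the number $-\alpha'-1/\alpha'$ is a conjugate of $\lambda$.
By the hypothesis on $\lambda$, the polynomial $Q$ has no root on the unit circle.
In particular, $\alpha$ is not a root of unity.
Put
\[
 \GG\eqdef\{\xi\in\TT^\Z:P\xi=0,\ \xi_0=\xi_1=0\},\qquad
 \LL\eqdef\{\rho\in\R^\Z:P\rho=0,\ \rho_0=\rho_1=0\}.
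\]
We equip the compact group $\GG$ with its Haar probability measure $\mathbb P$.
The space $\LL$ acts on $\GG$ by translations.
The map $\rho\mapsto G\rho$ is an isomorphism from $\LL$ onto the space of real sequences annihilated by $Q$.
Hence $\LL=\LL^+\oplus\LL^-$, where for $\rho\in\LL^\pm$ the sequence $(G\rho)_n$ decays exponentially as $n\to\pm\infty$.

We first identify the limit law of the errors.
Every character of $\GG$ is given by $\xi\mapsto(k\xi)_0$ with $k\in\Z[X^{\pm1}]$.
Write $k\equiv c_0+c_1X\pmod G$ with real $c_0,c_1$.
At $\varphi(s,t)\in\GG$, the character takes the value $-c_0s-c_1t$.
If it is trivial on $\varphi(\Z^2)$, then $c_0,c_1\in\Z$.
In that case, $P$ divides $k-c_0-c_1X$ in $\Z[X^{\pm1}]$ by Gauss's lemma, and the character is trivial on $\GG$.
By Weyl's criterion, the points $\varphi(v)$, $v\in D(R)$, become equidistributed in $\GG$ as $R\to\infty$.

Given $m\in\Z$, choose $\rho\in\LL$ with $(G\rho)_m\ne0$.
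For each $\xi$, we have
\[
 E_m(\xi+y\rho)\in E_m(\xi)+y(G\rho)_m+\Z+\lambda\Z,
\]
so $E_m(\xi+y\rho)=0$ for only countably many $y\in\R$.
By Fubini's theorem, $\mathbb P(E_m=0)=0$.
Lemma~\ref{lem:perturb} then shows that all $E_n$ are continuous almost everywhere.
By \eqref{eq:phi}, the law of $(e_n(v))_{n\in\Z}$ for uniform $v\in D(R)$ converges to that of $(E_n)_{n\in\Z}$.
The limit process is stationary, since $e_n(Fv)=e_{n+1}(v)$ and the sets $F(D(R))$ and $D(R)$ differ in $O(R)$ points.
As $\lambda$ is irrational, $E_0$ is uniform on $[0,1)$, and hence so is each $E_n$.

By von Neumann's ergodic theorem, the two averages
\[
 \frac1N\sum_{n=0}^{N-1}\alpha^{-n}E_n
 \quad\text{and}\quad
 \frac1N\sum_{n=-N}^{-1}\alpha^{-n}E_n
\]
converge in $L^2$, and almost everywhere along a subsequence, to the same function $V$ on $\GG$.
By stationarity, $V$ and $\alpha V$ have the same law.
Moreover, $\lim_N\lim_R\sigma_N(R)=\mathbb E|V|$.
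It remains to prove that $V=0$.

Let $\rho\in\LL^+$.
The probability that $E_n+(G\rho)_n\notin[0,1)$ is at most $|(G\rho)_n|$.
If this happens for no $n\ge0$, then $E_n(\xi+\rho)-E_n(\xi)\to0$ as $n\to\infty$ by Lemma~\ref{lem:perturb}.
The first average therefore gives
\begin{equation}\label{eq:hopf}
 \mathbb P\bigl(V(\xi+\rho)\ne V(\xi)\bigr)\le\sum_{n\ge0}|(G\rho)_n|.
\end{equation}
For $\rho\in\LL^-$, the second average gives the same bound with the sum over $n<0$.
Furthermore, if $\zeta\in\GG$ vanishes at all $n\ge0$ or at all $n<0$, then translation by $\zeta$ leaves one of the two averages unchanged.
In this case $V(\xi+\zeta)=V(\xi)$ almost surely.

Now let $\delta\in\GG$ be such that $\delta_2,\dots,\delta_{d-1}$ are close to $0$.
Their small lifts determine an element $\rho^++\rho^-$ of $\LL$, with $\rho^\pm\in\LL^\pm$ small.
The sequence $\delta-\rho^+-\rho^-\in\GG$ vanishes at $0,\dots,d-1$.
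Each equation of the recurrence involves only $d+1$ consecutive terms.
So the restrictions of this sequence to $n<0$ and to $n\ge d$, extended by zero, both lie in $\GG$.
We have written $\delta$ as a sum of four translations of the kinds considered above.
By \eqref{eq:hopf} and the invariance of $\mathbb P$,
\[
 \mathbb P\bigl(V(\xi+\delta)\ne V(\xi)\bigr)\to0\quad\text{as }\delta\to0\text{ in }\GG.
\]

Suppose that $\mathbb P(V\ne0)>0$.
For all $\delta$ in a neighbourhood of $0$, we then have $V(\xi+\delta)=V(\xi)\ne0$ with positive probability.
This neighbourhood has positive Haar measure, so two independent copies of $V$ are equal and non-zero with positive probability.
Thus the law of $V$ has an atom $z\ne0$.
The infinitely many points $\alpha^nz$ are then atoms of the same mass, which is impossible.
This proves \eqref{eq:crit}.
\end{proof}

\section{Quartic Salem bases}\label{sect:salem}

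The minimal polynomial of a quartic Salem number $\beta$ has the form
\[
 P=(X^2-\mu X+1)(X^2+\lambda X+1)=X^4-aX^3+(2-c)X^2-aX+1.
\]
Here $\mu=\beta+\beta^{-1}$, the number $\lambda\in(-2,2)$ is irrational, and
\[
 a=\mu-\lambda,\qquad c=\mu\lambda=\lambda^2+a\lambda
\]
are integers with $|\beta-a|<3$.
Conversely, integers $a\ge5$ and $c$ with $|c-4|<2a$ determine a unique $\lambda\in(-2,2)$, and they give a quartic Salem number unless $\lambda\in\{0,\pm1\}$.
So there are $2B^2+O(B)$ quartic Salem numbers $\beta\le B$.
For fixed $a$, distinct values of $\lambda$ differ by at least $1/(a+4)$.
Hence an interval of length $y$ contains $\lambda$ for $O(yB^2+B)$ of these numbers.

\begin{lemma}\label{lem:dioph}
Let $1\le M\le B$.
All but $O(MB)$ quartic Salem numbers $\beta\le B$ satisfy
\begin{equation}\label{eq:dioph}
 \dist(k\lambda,\Z)>3/\beta\quad\text{for all integers }1\le k\le M.
\end{equation}
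\end{lemma}

\begin{proof}
If \eqref{eq:dioph} fails, then $|k\lambda-j|\le3/\beta$ for coprime integers $j,k$ with $1\le k\le M$ and $|j|\le2k+3$.
This gives
\[
 ck-aj-j^2/k=(k\lambda-j)(\mu+j/k)=O(1).
\]
For given $j,k$, the integer $ck-aj$ can thus take $O(1)$ values.
Each value determines $a$ modulo $k$, and together with $a$ it determines $c$.
So $O(B/k)$ numbers $\beta$ belong to the pair $(j,k)$.
We conclude by summing over $j$ and $k$.
\end{proof}

We now use the standard description of $T$ on $\Z[\beta]$ as a shift radix system, see \cite{KT}.
A passage to discretized rotations for large Salem numbers also appears in \cite{AH}.
For an integer sequence $s$, put
\[
 g_n\eqdef(Gs)_n\quad\text{and}\quad x_n\eqdef g_{n+1}-g_n/\beta.
\]
Then $x_{n+1}-\beta x_n=(Ps)_n\in\Z$.
The coefficients of $s_0,\dots,s_3$ in $x_0$ are those of $P/(X-\beta)$.
They are monic integer polynomials in $\beta$ of degrees $3,2,1,0$, so they form a basis of $\Z[\beta]$.
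Consequently, for each $x\in\Z[\beta]\cap[0,1)$ there is a unique integer sequence $(s_n)_{n\ge0}$ with $T^nx=x_n$ for all $n\ge0$.
Replacing $P/(X-\beta)$ by $P/(X-\beta^{-1})$ and by $P/(X-\alpha)$, we find that the other conjugates of $x$ are
\begin{equation}\label{eq:conj}
 x'=g_1-\beta g_0,\qquad x''=g_1-\bar\alpha g_0-(\lambda+\mu)Z(s_1,s_2),
\end{equation}
and $\overline{x''}$.

From now on, $F$ is the discretized rotation with the parameters $\lambda$ and $\kappa=-1/\beta$.
For $v=(s,t)$, let $g(v)\eqdef e_0(v)+1/\beta$, which is the representative of $\lambda t$ modulo $1$ in $[1/\beta,1+1/\beta)$.
Put
\[
 \Phi(v)\eqdef g(Fv)-g(v)/\beta.
\]
This is the number $x_0$ attached to the orbit of $v$, so $\Phi\colon\Z^2\to\Z[\beta]$ is injective.

\begin{proposition}\label{prop:conj}
Let $20\le R\le\beta/2$.
Suppose that \eqref{eq:dioph} holds for some $M$ with $D(10R)\subseteq[-M,M]^2$.
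\begin{enumerate}
\item For $v\in D(9R)$, we have $\Phi(v)\in(0,1)$ and $T\Phi(v)=\Phi(Fv)$.
\item We have $\Phi(D(R/2))\subseteq\XX_\beta(R)$.
\item For $x\in\XX_\beta(R)$, we have $T^3x=0$ or $T^3x\in\Phi(D(2R))$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v=(s,t)\in D(10R)$, condition \eqref{eq:dioph} gives
\begin{equation}\label{eq:g}
 g(v)=\{\lambda t\}\in(3/\beta,1-3/\beta)\ \text{ if }t\ne0,
 \qquad g(v)=1\ \text{ if }t=0.
\end{equation}
For $v\in D(9R)$, both $\Phi(v)$ and $\Phi(Fv)$ therefore lie in $(0,1)$.
Since $\Phi(Fv)-\beta\Phi(v)\in\Z$, we get (i).
If $v\in D(R/2)$ and $x=\Phi(v)$, then \eqref{eq:conj} gives $|x'|\le1+\beta$ and $|x''|\le2+(\beta+3)(R/2+2)$.
Both bounds are less than $\beta R$, which proves (ii).

Let $x\in\XX_\beta(R)$, let $s$ be its sequence, and put $v_n\eqdef(s_n,s_{n+1})$.
From $x-x'=(\beta-\beta^{-1})g_0$ we get $|g_0|\le2R\le\beta$.
As $g_{n+1}=x_n+g_n/\beta$, it follows that $|g_n|\le2$ for all $n\ge1$.
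By \eqref{eq:conj},
\[
 \|v_1\|\le\frac{\beta R+2R+2}{\beta-2}\le\frac32R,
\]
and \eqref{eq:Z} yields $v_1,\dots,v_4\in D(2R)$.

Let $n\in\{1,2,3\}$.
The number $g_{n+1}$ is the representative of $\lambda s_{n+2}$ modulo $1$ in $[g_n/\beta,1+g_n/\beta)$.
By \eqref{eq:g}, there are two alternatives.
If $s_{n+2}\ne0$ or $g_n>0$, then $g_{n+1}=g(v_{n+1})>0$, and hence $v_{n+2}=Fv_{n+1}$.
Otherwise $g_{n+1}=0$.
If the second alternative occurs for both $n=1$ and $n=2$, then $x_2=0$ and thus $T^3x=0$.
If not, the first alternative occurs for $n=2$ and $n=3$, and then $T^3x=g_4-g_3/\beta=\Phi(v_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:salem}]
We may assume that $\varepsilon\le1/20$.
Fix a small $\delta>0$ and let $\Lambda\eqdef[-2+\delta,2-\delta]$.
Fix $N$ large in terms of $\Lambda$ and $\varepsilon$.
From $\Lambda$ we remove finitely many open intervals of total length at most $\delta$ that cover the zeros of $\Delta_N$.
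On the remaining compact set $\Lambda'$, the function $\Delta_N$ has a positive lower bound.
Take $M=CR$ so that $D(10R)\subseteq[-M,M]^2$ for all $\lambda\in\Lambda$.

Consider the quartic Salem numbers $\beta\in[\delta B,B]$ with $\lambda\in\Lambda'$ that satisfy \eqref{eq:dioph}.
By Lemma~\ref{lem:dioph} and the counts preceding it, they form a proportion $1-O(\delta)-o(1)$ of all quartic Salem numbers up to $B$, with an absolute implied constant.
As $\delta$ is arbitrary, it suffices to prove (i) and (ii) for these $\beta$ when $B$ is large.
Proposition~\ref{prop:conj} then applies, and $\sigma_N(9R)\le C/\sqrt N$ by Proposition~\ref{prop:generic}.
By Lemma~\ref{lem:budget} and the choice of $N$, we have:
\begin{equation}\label{eq:few}
 \text{$D(9R)$ contains at most $\varepsilon R/2$ disjoint segments of gain at least $R/10$.}
\end{equation}

The points $(k,k)$ with $|k|\le R$ lie in $D(2R)$.
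By \eqref{eq:few} and Lemma~\ref{lem:sym}, for all but at most $\varepsilon R$ of them the norm along the orbit stays within $R/10$ of its initial value.
These orbits are periodic, and $\Phi$ maps them injectively onto periodic orbits of $T$.
For $k\ge1$, the point $w\eqdef F^{-1}(k,k)$ has second coordinate $k$.
Hence $g(w)=g(Fw)=\{k\lambda\}=\{k\mu\}$ and $\Phi(w)=(1-\beta^{-1})\{k\mu\}$.
This proves (ii).

The points $(k,k)$ with $|k|\le R/4$ lie in $D(R/2)$.
By Proposition~\ref{prop:conj}\,(ii) and Lemma~\ref{lem:sym}, they provide at least $\frac12(R/2-1-\varepsilon R)\ge R/5$ periodic orbits of $T$ that meet $\XX_\beta(R)$.
Distinct periodic orbits lie in distinct tail classes.

Finally, a non-periodic class that meets $\XX_\beta(R)$ contains $\Phi(v)$ for some $v\in D(2R)$, by Proposition~\ref{prop:conj}\,(iii).
The forward orbit of $v$ must leave $D(3R)$, since otherwise $\Phi(v)$ would be periodic.
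Up to its first exit, it forms a segment in $D(9R)$ of gain at least $R$, and $\Phi$ maps this segment into the class.
Different classes therefore give disjoint segments, and \eqref{eq:few} completes the proof of (i).
\end{proof}

\begin{example}
Let $\beta\approx20.246$ be the Salem root of $X^4-20X^3-4X^2-20X+1$, for which $\lambda\approx0.2956$.
The orbit of $w=F^{-1}(1,1)$ is given by the sequence $s=(-1,1,1,-1,0,2,0)^\omega$.
The digits of $\Phi(w)=(1-\beta^{-1})\{\beta+\beta^{-1}\}$ are the numbers $-(Ps)_n$, so its $\beta$-expansion is $(5,13,19,10,19,13,5)^\omega$.
\end{example}

\section{The general case}\label{sect:general}

When an algebraic $\lambda$ has a second conjugate in $(-2,2)$, the polynomial $Q$ of Section~\ref{sect:cancel} has roots on the unit circle.
The drift $V$ is still defined, and $V=0$ still implies the conclusions of Theorem~\ref{thm:main}.
However, $\LL^+$ and $\LL^-$ no longer span $\LL$, and our proof that $V$ vanishes does not apply.
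For these parameters, we obtain only Theorem~\ref{thm:rate}\,(iii).

The following questions lie between our results and the two conjectures.
\begin{enumerate}
\item[(A)]
Does $V$ vanish for every algebraic irrational $\lambda$, for instance for $\lambda=2\cos\frac{2\pi}7$?

\item[(B)]
Do the periodic points of $F$ have positive density in $\Z^2$?
Theorem~\ref{thm:main} does not exclude that a few very long unbounded orbits contain most lattice points.

\item[(C)]
Is $\UU(R)=O(R^{1-\varepsilon})$ for some $\varepsilon>0$ and almost every $\lambda$?
By \eqref{eq:U}, this would follow from a power saving in $\sigma_N(R)$ for $N$ a small power of $R$.

\item[(D)]
Does $T$ have infinitely many periodic orbits in $\Z[\beta]$ for a fixed quartic Salem number $\beta$?
Once $R$ is larger than $\beta$, condition \eqref{eq:dioph} fails, and we lose the reversible model of $T$.
\end{enumerate}

\end{document}
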